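\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}

\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mgbar}{\overline{\mathcal{M}}_g}
\newcommand{\pdg}{P_{d,g}}
\newcommand{\pdgbar}{\overline{P}_{d,g}}
\newcommand{\sgbar}{\overline{S}_g}

\title{On the injection of spin curves into the compactified universal
Picard variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{small}
\begin{center}
\textbf{Abstract}
\end{center}
We give a short proof of C.~Fontanari's theorem that M.~Cornalba's moduli
space of spin curves injects into L.~Caporaso's compactification $\pdgbar$ of
the universal Picard variety. A count of the sections of a single line bundle
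replaces the classification of closed orbits. We also recover Fontanari's
basis of the rational divisor class group of $\pdgbar$ without test curves.
\end{small}

\section{Introduction}
A theta characteristic on a smooth curve determines a point of the universal
Picard variety. The moduli space of theta characteristics was compactified by
M.~Cornalba in \cite{Cornalba}, and the universal Picard variety by
L.~Caporaso in \cite{Caporaso}. The resulting spaces $\sgbar$ and $\pdgbar$
were compared by C.~Fontanari, who proved in \cite{Fontanari} that there is a
natural injective morphism from the first to the second. This property is
special to square roots: for higher roots, L.~Caporaso, C.~Casagrande and
M.~Cornalba showed that the corresponding map is not regular (see \cite{CCC}).
A tropical version of the injection is due to A.~Abreu, M.~Pacini and
D.~Taboada (see \cite{APT}).

The difficulty is that $\pdgbar$ is a GIT quotient which, in the relevant
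degrees, identifies distinct orbits. Following \cite{Fontanari}, one overcomes
it by showing that spin curves have closed orbits. There this is done by
computing the degree of a spin bundle on every subcurve, listing the subcurves
on which the Basic Inequality is an equality, and invoking Caporaso's
classification of closed orbits (\cite{Caporaso}, Lemma~6.1; see also
\cite{BFMV}). One could instead pass to torsion free sheaves, by
R.~Pandharipande's comparison theorem (see \cite{Pandharipande} and
\cite{EP}), and use the description of the points of their moduli space by
Jordan--H\"older filtrations.

Our proof needs none of these steps. The only property of the Hilbert scheme
that it uses is the description of its semistable points. In
section~\ref{notation} we construct the morphism (see
Theorem~\ref{morphism}). Here we write the Basic Inequality in the form
$\chi \ge 0$, familiar from the work of A.~Beauville and V.~Alexeev (see
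\cite{Beauville} and \cite{Alexeev}), which makes it immediate for spin
curves. In section~\ref{spin} we prove injectivity (see
Theorem~\ref{injection}). On a limit of copies of a spin curve, the quotient
of the limit bundle by the original theta characteristic has sections by
semicontinuity, and one inequality shows that these sections trivialize it
(see Proposition~\ref{closed}). The model for this argument is the classical
fact that a nonzero map from a stable bundle to a semistable one of the same
slope is injective (see \cite{Seshadri}). Section~\ref{divisors} is
independent and treats the other result announced in the abstract of
\cite{Fontanari}, on the divisor class group (see Theorem~\ref{classgroup}, and
\cite{MV} for integral refinements). We start from the same theorem of
A.~Kouvidakis, but the standard device of restricting to the generic fiber
removes both the test curves and the separate discussion of genus three.

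All varieties are defined over $\C$, and $g \ge 3$.

\section{Notation and preliminaries}\label{notation}
Let $W$ be a projective nodal curve, possibly disconnected, and let $M$ be a
line bundle on $W$. A \emph{subcurve} $Y$ is any union of irreducible
components of $W$. We put $Y' = \overline{W \setminus Y}$ and
$k_Y = |Y \cap Y'|$. Riemann--Roch with adjunction, and the Mayer--Vietoris
sequence, give
\begin{align}
\chi(M|_Y) &= \deg_Y M - \tfrac12 \deg_Y \omega_W + \tfrac12 k_Y,
\label{RR}\\
\chi(M) &= \chi(M|_Y) + \chi(M|_{Y'}) - k_Y. \label{MV}
\end{align}

A \emph{quasistable} curve $X$ is obtained from a stable curve $C$, its
\emph{stable model}, by inserting one smooth rational curve at each node in a
set $N$. The inserted components are called \emph{exceptional}. The union
$\tilde X$ of the other components is the normalization of $C$ at $N$. Suppose
that a line bundle $M$ on $X$ has degree one on each exceptional component,
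and that the subcurve $W$ is obtained by deleting some exceptional components.
The kernel of $M \to M|_W$ is then a sum of copies of $\OO_{\P^1}(-1)$, so
\begin{equation}\label{delete}
H^i(X,M) = H^i(W,M|_W) \qquad (i=0,1).
\end{equation}

A \emph{spin curve} of genus $g$ is a triple $(X,\zeta,\alpha)$, where $X$ is
quasistable of genus $g$, the line bundle $\zeta$ has degree $g-1$ on $X$ and
degree one on each exceptional component, and
$\alpha: \zeta^{2} \to \omega_X$ is generically nonzero on each of the other
components. For degree reasons, $\alpha$ is zero on the exceptional components
and identifies $\zeta^2|_{\tilde X}$ with $\omega_{\tilde X}$. An isomorphism
of spin curves is an isomorphism of the pairs $(X,\zeta)$ which respects
$\alpha$. Spin curves have a coarse moduli space $\sgbar$ (see
\cite{Cornalba} and \cite{CCC}).

The following observation goes back to \cite{Cornalba}, Lemma~(2.1); see also
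\cite{CCC}, \S~2.3.

\begin{Lemma}\label{extend}
Let $X$ be a quasistable curve.

(i) Let $M$ and $M'$ have degree one on each exceptional component. Every
isomorphism $M|_{\tilde X} \cong M'|_{\tilde X}$ extends to an isomorphism of
pairs $(X,M) \cong (X,M')$ which is the identity on the curve $\tilde X$.

(ii) Two spin curves $(X,\zeta,\alpha)$ and $(X,\zeta',\alpha')$ with
$\zeta \cong \zeta'$ are isomorphic.
\end{Lemma}

\begin{proof}
(i) Let $E$ be an exceptional component, attached at $p$ and $q$. Then
$H^0(E,M|_E) = M_p \oplus M_q$. Thus $(E,M|_E)$ is canonically the projective
line of quotients of $M_p \oplus M_q$ with its tautological quotient bundle,
and $p$, $q$ are the two projections. The same holds for $M'$, so the
isomorphisms given at $p$ and $q$ induce the extension over $E$.

(ii) An isomorphism $\zeta|_{\tilde X} \cong \zeta'|_{\tilde X}$ carries
$\alpha$ to $\alpha'$ up to a nonzero constant on each connected component of
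$\tilde X$. Rescale it by square roots to remove these constants, and extend
it by (i). On the exceptional components both $\alpha$ and $\alpha'$ are zero,
so there is nothing more to check.
\end{proof}

Next we recall the construction of $\pdgbar$ for $d \ge 20(g-1)$ (see
\cite{Caporaso}, or the statement on semistability in \cite{BFMV},
Theorem~A). The group $G = SL(d-g+1)$ acts on the Hilbert scheme of curves of
degree $d$ and genus $g$ in $\P^{d-g}$. Let $H_d$ be the locus of connected
GIT-semistable curves. Its points are exactly the quasistable curves $Z$,
embedded by the complete linear system of a nonspecial line bundle $L$, which
satisfy the \emph{Basic Inequality}
$$
\Big| \deg_Y L - \frac{d}{2g-2} \deg_Y \omega_Z \Big| \le \frac{k_Y}{2}
\qquad \textrm{for every subcurve } Y \subseteq Z.
$$
The $G$-orbits in $H_d$ are thus the isomorphism classes of such pairs
$(Z,L)$. By definition, $\pdgbar$ is the GIT quotient
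$\pi_d: H_d \to \pdgbar$. As for any GIT quotient, distinct closed orbits have
distinct images.

Until the end of section~\ref{spin} we fix $t \ge 10$ and
$$
d = (2t+1)(g-1).
$$
Write $L = M \otimes \omega_Z^{t}$, so that $\chi(M)=0$. By (\ref{RR}) the
Basic Inequality reads $0 \le \chi(M|_Y) \le k_Y$. If $L$ is ample, this
forces $M$ to have degree one on each exceptional component. By (\ref{MV}) the
upper bound for $Y$ is the lower bound for $Y'$, so the Basic Inequality is
equivalent to
\begin{equation}\label{basic}
\chi(M|_Y) \ge 0 \qquad \textrm{for every subcurve } Y \subseteq Z.
\end{equation}

\begin{Theorem}\label{morphism}
The rule $(X,\zeta,\alpha) \mapsto (X, \zeta \otimes \omega_X^{t})$ defines a
morphism
$$
f_t: \sgbar \longrightarrow \overline{P}_{(2t+1)(g-1),g}.
$$
\end{Theorem}

\begin{proof}
Let $Y \subseteq X$ be a subcurve and let $Y_0$ be the union of the
non-exceptional components of $X$ contained in $Y$. Since
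$\zeta^2|_{\tilde X} \cong \omega_{\tilde X}$, formula (\ref{RR}) on
$\tilde X$ gives $\chi(\zeta|_{Y_0}) \ge 0$. Adding an exceptional component
$E$ changes $\chi$ by $2 - |E \cap Y_0| \ge 0$. Hence $\zeta$ satisfies
(\ref{basic}).

By Lemma~\ref{ample} below, each basis of $H^0(X,\zeta \otimes \omega_X^{t})$
now defines a point of $H_d$. For a family of spin curves over $S$, the same
Lemma shows that these spaces form a vector bundle compatible with base
change. Its local frames give local morphisms to $H_d$, whose composites with
$\pi_d$ do not depend on the frame. They glue to a morphism $S \to \pdgbar$,
functorially in $S$, and the coarse moduli property of $\sgbar$ gives $f_t$.
\end{proof}

The remaining verification is routine and is left implicit in
\cite{Fontanari}. For completeness we include the usual duality argument (see
\cite{CFHR}).

\begin{Lemma}\label{ample}
For a spin curve $(X,\zeta,\alpha)$, the line bundle
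$L = \zeta \otimes \omega_X^{t}$ is nonspecial and very ample.
\end{Lemma}

\begin{proof}
Otherwise $H^1(X,IL) \ne 0$ for an ideal sheaf $I$ of colength at most two,
and duality gives a nonzero map $IL \to \omega_X$. If $Y$ is the subcurve
supporting its image, this map induces an injection
$I \cdot L|_Y \to \omega_Y$ with finite cokernel. Setting
$w = \deg_Y \omega_X \ge 0$, we get
$$
\chi(\zeta|_Y) + tw - 2 \le \chi(\omega_Y) = \tfrac12 (w - k_Y).
$$
This is impossible for $w \ge 1$, since $\chi(\zeta|_Y) \ge 0$. It is also
impossible for $w=0$, since then $Y$ is a union of exceptional components,
$\chi(\zeta|_Y) \ge 2$ and $k_Y>0$.
\end{proof}

\section{Spin curves and their orbits}\label{spin}
We show directly that a spin curve cannot degenerate inside $H_d$ under
projective transformations.

\begin{Proposition}\label{closed}
Let $(X,\zeta,\alpha)$ be a spin curve and let $h \in H_d$ be a Hilbert point
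of $(X,\zeta \otimes \omega_X^{t})$. The orbit $Gh$ is closed in $H_d$.
\end{Proposition}

\begin{proof}
Let $z \in H_d$ be a point of the closure of $Gh$, corresponding to a pair
$(Z, M \otimes \omega_Z^{t})$. We must prove that $(Z,M) \cong (X,\zeta)$. Let
$C$ be the stable model of $X$, let $N$ be the set of nodes lying under the
exceptional components, and let $c$ be the number of connected components of
$\tilde X$. By gluing fibers arbitrarily over $N$, choose a line bundle $\xi$
on $C$ whose pull-back to $\tilde X$ is $\zeta|_{\tilde X}$.

\smallskip
\noindent\emph{Step 1: producing sections.}
Choose a smooth pointed curve $(B,0)$ and a morphism $B \to H_d$ sending $0$
to $z$, whose restriction to $B^* = B \setminus \{0\}$ lifts through the orbit
map $G \to Gh$. We obtain a family $\mathcal{Z} \to B$ with a line bundle
$\mathcal{M} = \OO(1) \otimes \omega_{\mathcal{Z}/B}^{-t}$. It is the constant
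family $(X,\zeta)$ over $B^*$, and its fiber at $0$ is $(Z,M)$. By uniqueness
of stable limits (\cite{DM}, Theorem~1.11) its stable model is $C \times B$.
So there is a morphism $\rho: \mathcal{Z} \to C$ which on each fiber is the
contraction of the exceptional components.

Put $\mathcal{A} = \mathcal{M} \otimes \rho^*\xi^{-1}$ and
$A = \mathcal{A}|_Z$. On a fiber over $B^*$, the bundle $\mathcal{A}$ is
trivial on $\tilde X$, so it has $c$ independent sections by (\ref{delete}).
By semicontinuity, $h^0(Z,A) \ge c$.

By semicontinuity of fiber dimension for the proper map
$\mathcal{Z} \to C \times B$, the curve $Z$ has an exceptional component over
every node in $N$. Delete these components, and only these, and call the
resulting subcurve $W$. From (\ref{delete}) we have
$$
h^0(W,A|_W) \ge c, \qquad \chi(M|_W) = 0.
$$
The curve $W$ is $\tilde X$ with rational curves possibly inserted at some
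nodes. Hence it has $c$ connected components, and $\omega_W$ is the pull-back
of $\omega_{\tilde X}$, that is, $\omega_W \cong (\rho^*\xi)^2|_W$.

\smallskip
\noindent\emph{Step 2: the sections trivialize $A|_W$.}
Let $s$ be a nonzero section of $A|_W$, and let $Y$ be the union of the
irreducible components on which $s$ is not identically zero. We compute $Y'$
and $k_Y$ inside $W$. The section $s|_Y$ has finitely many zeros, and they
include the $k_Y$ points of $Y \cap Y'$. Using (\ref{RR}), (\ref{MV}) and
(\ref{basic}) in turn, we find
$$
k_Y \;\le\; \deg_Y A \;=\; \chi(M|_Y) - \frac{k_Y}{2}
\;=\; \frac{k_Y}{2} - \chi(M|_{Y'}) \;\le\; \frac{k_Y}{2}.
$$
Therefore $k_Y = \deg_Y A = 0$. In other words, $Y$ is a union of connected
components of $W$ and $s$ has no zeros on $Y$.

It follows that each connected component of $W$ contributes at most one to
$h^0(W,A|_W)$, and contributes one only if $A$ is trivial on it. There are $c$
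components and $h^0(W,A|_W) \ge c$, so $A|_W$ is trivial. As $A$ has degree
one on every exceptional component of $Z$, none of them lies in $W$. Thus
$Z \cong X$ over $C$, with $W = \tilde X$ and
$M|_{\tilde X} \cong \zeta|_{\tilde X}$. Lemma~\ref{extend}~(i) gives
$(Z,M) \cong (X,\zeta)$.
\end{proof}

Let $\Sigma_t \subset \pdgbar$ be the image under $\pi_d$ of the set of
Hilbert points of spin curves embedded by $\zeta \otimes \omega_X^{t}$. We can
now prove \cite{Fontanari}, Theorem~2.

\begin{Theorem}\label{injection}
For every $g \ge 3$ and $t \ge 10$, the morphism
$f_t: \sgbar \to \overline{P}_{(2t+1)(g-1),g}$ is injective, with image
$\Sigma_t$.
\end{Theorem}

\begin{proof}
The image is $\Sigma_t$ by construction. Suppose that $(X,\zeta,\alpha)$ and
$(X',\zeta',\alpha')$ have the same image. Their orbits are closed by
Proposition~\ref{closed}, so they coincide. Hence
$(X,\zeta \otimes \omega_X^{t}) \cong (X',\zeta' \otimes \omega_{X'}^{t})$,
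and so $(X,\zeta) \cong (X',\zeta')$. By Lemma~\ref{extend}~(ii) the two spin
curves are isomorphic.
\end{proof}

\section{Divisor classes on $\pdgbar$}\label{divisors}
Now let $d \ge 20(g-1)$ be arbitrary, and let $\phi_d: \pdgbar \to \mgbar$ be
the natural morphism to the coarse moduli space of stable curves. Denote by
$\lambda$ the Hodge class and by
$\Delta_0, \ldots, \Delta_{\lfloor g/2 \rfloor}$ the boundary divisors of
$\mgbar$, and put $D_i = \phi_d^{-1}(\Delta_i)$. Let $\pdg$ be the part of
$\pdgbar$ lying over smooth curves without nontrivial automorphisms; its
fibers are the varieties $\Pic^d(C)$. We use three known results, which are
also used in \cite{Fontanari}.

\smallskip
(a) $\pdgbar$ is a normal irreducible projective variety, all fibers of
$\phi_d$ have dimension $g$, and the fiber over a curve which is irreducible
or of compact type is irreducible (see \cite{Caporaso}, in particular
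Corollary~5.1, \S~7.1 and p.~594).

(b) $\mgbar$ is $\Q$-factorial, and $\lambda$ and the $\Delta_i$ form a basis
of $\Cl(\mgbar) \otimes \Q$ (see \cite{AC}, which rests on work of J.~Harer).

(c) $\Pic(\pdg) \otimes \Q$ has basis $\phi_d^*\lambda$, $\mathcal{L}_{d,g}$.
Here $\mathcal{L}_{d,g}$ is a line bundle whose class on the fibers is
$(2g-2)/\gcd(2g-2,g+d-1)$ times that of the theta divisor (see
\cite{Kouvidakis}, Theorem~4).

\smallskip
We also write $\mathcal{L}_{d,g}$ for any divisor class on $\pdgbar$ extending
this line bundle. The following is \cite{Fontanari}, Theorem~5.

\begin{Theorem}\label{classgroup}
Each $D_i$ is a prime divisor, and the classes $\mathcal{L}_{d,g}$,
$\phi_d^*\lambda$, $D_0, \ldots, D_{\lfloor g/2 \rfloor}$ form a basis of
$\Cl(\pdgbar) \otimes \Q$.
\end{Theorem}

\begin{proof}
Call a divisor on $\pdgbar$ \emph{vertical} if its support does not dominate
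$\mgbar$. As all fibers have dimension $g$, a vertical prime divisor $D$ maps
onto a prime divisor $\Gamma$, with fibers of dimension $g$. A general curve
in $\Gamma$ has at most one node, so by (a) the fiber of $\phi_d$ over it is
irreducible, and hence lies in $D$. Thus $\Gamma$ determines $D$. It follows
that, for every prime divisor $\Gamma$, the pull-back $\phi_d^*\Gamma$ is a
positive multiple of a single prime divisor, namely $\phi_d^{-1}(\Gamma)$. So
$\phi_d^*$ is a bijection from $\Q$-divisors on $\mgbar$ to vertical
$\Q$-divisors.

Let $K$ be the function field of $\mgbar$ and let $P_K$ be the generic fiber
of $\phi_d$, which is smooth, projective and geometrically connected. A
rational function with vertical divisor is a unit on $P_K$, so it belongs to
$K$. The bijection above therefore matches principal divisors on the two
sides, and we get an exact sequence
$$
0 \longrightarrow \Cl(\mgbar) \otimes \Q
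\stackrel{\phi_d^*}{\longrightarrow} \Cl(\pdgbar) \otimes \Q
\longrightarrow \Pic(P_K) \otimes \Q \longrightarrow 0.
$$
By (c) the last group is spanned by $\mathcal{L}_{d,g}$, which is nonzero
there because it is ample on a general fiber. The assertion follows from (b).
\end{proof}

\end{document}
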